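\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oc}[1]{\mathrm{obs}_{\mathrm{c}}^{#1}}
\newcommand{\runin}[1]{\smallskip\noindent\textit{\textbf{#1}}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{Convex Obstacle Numbers in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  A \emph{convex obstacle representation} of a graph in~$\R^k$ consists of a
  point for each vertex and a family of convex sets, the \emph{obstacles},
  such that two vertices are adjacent exactly if the segment between their
  points avoids all obstacles. In the plane, some $n$-vertex graphs need
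  $\Omega(n)$ convex obstacles. In~$\R^4$, a single one suffices for every
  graph.

  We settle the remaining dimension. In~$\R^3$, the largest number of convex
  obstacles needed by an $n$-vertex graph is~$\Theta(n)$. The lower bound
  holds for co-bipartite graphs, even if the obstacles may overlap and have
  any complexity, and it implies the linear lower bound in the plane. The
  proof draws the pairs blocked by one obstacle on a sphere in such a way
  that any two crossing pairs are joined by a third blocked pair.
\end{abstract}

\section{Introduction}

Every graph can be described by visibility: place its vertices at generic
points and block each non-edge with a tiny obstacle. The question is how
much can be saved when one obstacle blocks many non-edges. We study this
question for convex obstacles in space.

A \emph{representation} of a graph~$G$ in~$\R^k$ places the vertices at
distinct points and chooses finitely many convex sets, the \emph{obstacles},
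none of which contains a vertex. Two vertices $u$ and~$v$ must be adjacent
if and only if the segment~$\overline{uv}$ meets no obstacle. The
\emph{convex obstacle number}~$\oc{k}(G)$ is the least number of obstacles in
such a representation. We allow obstacles to overlap and to be flat, and we
do not require general position. These conventions only strengthen our lower
bound; our upper bound uses pairwise disjoint polytopes.

Clearly $\oc{2}(G)\ge\oc{3}(G)\ge\oc{4}(G)$, and in dimension four the
parameter collapses. Any two points of a finite subset of the moment curve
in~$\R^4$ span an edge of its convex hull. If we place the vertices on this
curve, the convex hull of the midpoints of the non-edges is therefore a
single obstacle that represents~$G$. This leaves dimension three. Do
boundedly many convex obstacles suffice there, too? If not, how many are
needed?

\runin{Previous work.}
Obstacle numbers were introduced, in the plane, by Alpert, Koch, and
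Laison~\cite{akl}, who showed that they are unbounded. For convex obstacles,
Mukkamala, Pach, and P\'alv\"olgyi~\cite{mpp} proved that some $n$-vertex
graphs need $\Omega(n/\log n)$ of them. Dujmovi\'c and Morin~\cite{dm} raised
this to $\Omega(n/(\log\log n)^2)$, and Balko et al.~\cite{bcgghvw} reached
$\Omega(n)$ by showing that at most $2^{O(n(h+\log n))}$ graphs can be
represented with $h$ convex obstacles. From above, Balko, Cibulka, and
Valtr~\cite{bcv} showed that $n\lceil\log n\rceil-n+1$ convex obstacles
always suffice. The lower bounds rest on encodings of planar
representations, and they do not apply in space.

To our knowledge, higher dimensions were first considered by Mukkamala, Pach,
and Sar\i\"oz~\cite{mps}. They remark that one convex obstacle suffices for
every graph in~$\R^4$ and for every planar graph in~$\R^3$, which leaves open
the case of arbitrary graphs in~$\R^3$. (We quote these remarks from memory;
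no proof below depends on them.) We know of no earlier lower bound
on~$\oc{3}$ that grows with the number of vertices.

\runin{Preliminaries.}
Graphs are finite and simple, and logarithms are binary. A graph is
\emph{co-bipartite} if two cliques cover its vertices. It is
\emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of
degree at most~$d$; then any $y$ vertices span at most $dy$ edges. The
\emph{$j$-core} of a graph is the largest vertex set that induces a subgraph
with all degrees at least~$j$. Points in~$\R^3$ are in \emph{general
position} if any at most four of them are affinely independent. We write
$\mathrm{cr}(H)$ for the crossing number of~$H$. We use three published
results.

\begin{fact}[Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{acns}]
\label{fact:acns}
  There is an absolute constant~$c_0$ such that, in every drawing of a
  $k$-vertex graph in the plane, at most $2^{c_0k}$ sets of edges are
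  crossing-free.
\end{fact}

\begin{fact}[Warren~\cite{warren}]\label{fact:warren}
  If $M\ge\ell$, then $M$ real polynomials of degree at most~$\delta$ in
  $\ell$ variables attain at most $(4e\delta M/\ell)^\ell$ sign vectors in
  $\{+,-\}^M$.
\end{fact}

\begin{fact}[Pach, Shahrokhi, and Szegedy~\cite{pss}]\label{fact:pss}
  The vertices of a graph~$H$ with at least two vertices can be split into
  two parts, each containing at most two thirds of them, such that at most
  $6.32\sqrt{\mathrm{cr}(H)}+1.58\sqrt{\sum_v\deg(v)^2}$ edges join the
  parts.
\end{fact}

\runin{Our contribution.}
We determine the largest value of~$\oc{3}$ on $n$-vertex graphs up to a
constant factor.
\begin{itemize}[topsep=0pt]
\item There is a constant $c>0$ such that, for all large~$n$, some
  co-bipartite $n$-vertex graph~$G$ has $\oc{3}(G)\ge cn$
  (Theorem~\ref{thm:lower}). Since $\oc{2}\ge\oc{3}$, this contains the
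  $\Omega(n)$ bound of Balko et al.~\cite{bcgghvw}.
\item Every $n$-vertex graph~$G$ has $\oc{3}(G)\le n-1$
  (Theorem~\ref{thm:upper}).
\item Every positive integer~$h$ is a value of~$\oc{3}$, and the smallest
  graph attaining it has $\Theta(h)$ vertices (Corollary~\ref{cor:exact}).
\end{itemize}
The lower bound is the main result. Rather than encode a whole obstacle, we
show that an obstacle that blocks many pairs also blocks a \emph{bundle}, a
set of pairs that can be described with $O(1)$ bits per pair once the
placement is known (Sections~\ref{sec:sphere} and~\ref{sec:bundles}). The
non-edges of a suitable random graph contain few disjoint bundles, whatever
the placement. This already gives the bound $\Omega(n/\log n)$
(Section~\ref{sec:random}). To remove the logarithm, we show that each
obstacle blocks only $O(n)$ pairs outside one common set of $o(n^2)$ pairs
(Section~\ref{sec:lower}).

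\runin{Remarks and Open Problems.}
Our constant~$c$ is tiny, and we have not tried to optimize it. Our random
graphs have a small constant density of non-edges, so the proof does not show
that almost all graphs need $\Omega(n)$ convex obstacles in~$\R^3$. We expect
that they do. It would also be interesting to know whether $\oc{3}$ is
bounded on graphs of bounded degree.

\section{Drawing Blocked Pairs on a Sphere}
\label{sec:sphere}

We first remove degeneracies. Call a representation in~$\R^3$ \emph{regular}
if its obstacles $C_1,\dots,C_h$ are compact and come with points
$o_i\in C_i$ such that the vertices and $o_1,\dots,o_h$ are in general
position.

\begin{lem}\label{lem:regular}
  Every graph~$G$ has a regular representation with $\oc{3}(G)$ obstacles.
\end{lem}
\begin{proof}
  Take a representation with $\oc{3}(G)$ obstacles. For each non-edge, choose
  a point where its segment meets an obstacle. Replace every obstacle by the
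  convex hull of the points chosen in it. The new obstacles are compact, so
  they have positive distance from all vertices and edges. Add a small cube
  centered at the origin to each of them (as a Minkowski sum). They still
  avoid all vertices and edges, and now every non-edge meets the interior of
  an obstacle. Both properties survive small movements of the vertices. Move
  the vertices into general position and choose generic interior
  points~$o_i$.
\end{proof}

From now until the end of Section~\ref{sec:lower}, $V$ is a set of $n$
vertices, partitioned into two \emph{sides} $V^+$ and~$V^-$ of sizes
$\lceil n/2\rceil$ and~$\lfloor n/2\rfloor$. A pair is \emph{mixed} if it has
one vertex on each side. We identify a set of pairs with the graph that it
forms on~$V$. Given a placement of~$V$ and a compact convex set~$C$, the
\emph{blocked graph}~$B(C)$ consists of the mixed pairs whose segments
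meet~$C$.

Let $X\subseteq V$ be placed in~$\R^3$, and let $o$ be a further point such
that $X\cup\{o\}$ is in general position. We define the \emph{drawing
from~$o$} of the mixed pairs of~$X$. Take $o$ as the origin. On the unit
sphere, draw $u\in V^+$ at $u/\|u\|$ and $v\in V^-$ at $-v/\|v\|$. Draw the
pair~$uv$ as the shorter great-circle arc between these points. This arc
consists of the directions of the non-zero vectors
\[
  \alpha u-\beta v, \qquad \alpha,\beta\ge0 .
\]
By general position, no arc passes through a third vertex, and arcs with a
common endpoint meet only there. Two other arcs either are disjoint or cross
once. Stereographic projection turns this into a drawing in the plane. If
three arcs share a crossing point, we can perturb them without changing which
pairs of arcs cross.

The arcs of $uv$ and~$u'v'$, where $u,u'\in V^+$, cross exactly if
$\alpha u-\beta v=\alpha'u'-\beta'v'$ has a positive solution. Cramer's rule
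gives the following.

\begin{obs}\label{obs:signs}
  The orientations of the quadruples $(o,x,y,z)$ with $x,y,z\in X$ determine
  which pairs cross in the drawing from~$o$.
\end{obs}

The next lemma is the only property of convex obstacles that the rest of the
lower bound needs. Related arguments are known for the clique problem: Bonnet
et al.~\cite{bgkrs} study crossings between non-edges of disk graphs, and
Bonamy et al.~\cite{bbbct} map non-edges of unit ball graphs to directions on
a sphere.

\begin{lem}\label{lem:cross}
  Let $C$ be a compact convex set with $o\in C$, and let $u,u'\in V^+$ and
  $v,v'\in V^-$. If $uv$ and~$u'v'$ belong to~$B(C)$ and cross in the drawing
  from~$o$, then $uv'$ or~$u'v$ belongs to~$B(C)$.
\end{lem}
\begin{proof}
  Suppose that both $\overline{uv'}$ and $\overline{u'v}$ miss~$C$. Each can
  be strictly separated from~$C$ by a plane. As $C$ contains the origin,
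  there are linear functions $f$ and~$g$ that are less than~$1$ on~$C$ and
  satisfy
  \[
    f(u),\,f(v')>1 \qquad\text{and}\qquad g(u'),\,g(v)>1 .
  \]
  The segment~$\overline{uv}$ meets~$C$, so $f(v)<1$ and $g(u)<1$. The
  segment~$\overline{u'v'}$ meets~$C$, so $f(u')<1$ and $g(v')<1$. Hence
  $f-g$ is positive at $u$ and~$v'$ and negative at $u'$ and~$v$. It is
  therefore positive on the whole arc of~$uv$ and negative on the whole arc
  of~$u'v'$. So these arcs are disjoint, a contradiction.
\end{proof}

\section{Bundles}
\label{sec:bundles}

Let $X\subseteq V$ be non-empty, and fix a placement of~$X$ and a point~$o$
as above. A set~$S$ of mixed pairs is a \emph{bundle over~$X$, seen
from~$o$}, if there are a set $K\subseteq X$ and an integer~$b$ with
$1\le b\le|K|$ such that
\begin{enumerate}[(i),topsep=2pt]
\item\label{b:dense} $b^2|K|\ge|X|$,
\item\label{b:plane} $S$ is a union of $8b$ sets of mixed pairs of~$K$, each
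  of which is crossing-free in the drawing from~$o$, and
\item\label{b:large} $|S|\ge b|K|/11$.
\end{enumerate}
Bundles are large, and there are few of them.

\begin{lem}\label{lem:count}
  Every bundle over~$X$ has at least $|X|^{2/3}/11$ pairs. Moreover, there is
  an absolute constant~$c_1$ such that, for a fixed drawing from~$o$, at most
  $n^22^{c_1m}$ bundles over~$X$ have exactly $m$ pairs.
\end{lem}
\begin{proof}
  Write $k=|K|$. Since $k\ge b$, we have $(bk)^3\ge(b^2k)^2\ge|X|^2$. The
  first claim now follows from~\ref{b:large}.

  For the second claim, there are at most $n^2$ choices of $b$ and~$k$.
  By~\ref{b:dense}, the number of choices of~$K$ is
  $\binom{|X|}{k}\le(eb^2)^k\le2^{3bk}$. By~\ref{b:plane} and
  Fact~\ref{fact:acns}, there are then at most $2^{8c_0bk}$ choices of~$S$.
  Since $bk\le11m$, we can take $c_1=11(8c_0+3)$.
\end{proof}

Next, we find bundles in blocked graphs.

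\begin{lem}\label{lem:extract}
  Let $C$ be a compact convex set and let $o\in C$, where $V\cup\{o\}$ is in
  general position. Write $B=B(C)$.
  \begin{enumerate}[(a),topsep=2pt]
  \item\label{e:core} Let $K\ne\emptyset$ and $b\ge1$. If $B[K]$ has minimum
    degree at least~$b$ and at most $2b|K|$ edges, then $B[K]$ contains a
    set~$S$ that satisfies \ref{b:plane} and~\ref{b:large}.
  \item\label{e:dense} If $Y\subseteq V$ and $B[Y]$ has at least $2n$ edges,
    then $B[Y]$ contains a bundle over~$V$, seen from~$o$.
  \end{enumerate}
\end{lem}
\begin{proof}
  \ref{e:core} All degrees and neighbors refer to~$B[K]$. The average degree
  is at most~$4b$, so at least half of the vertices have degree at most~$8b$.
  Let $L$ be a set of at least $|K|/4$ such vertices, all on the same side.
  Color the vertices of~$K$ on the other side independently and uniformly
  with $8b$ colors. Call an edge~$uv$ with $v\in L$ \emph{solitary} if no
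  other neighbor of~$v$ has the color of~$u$. This happens with probability
  at least $(1-\frac1{8b})^{8b-1}>1/e$. Hence, for some coloring, the set~$S$
  of solitary edges has size at least $b|K|/(4e)>b|K|/11$.

  Split~$S$ into $8b$ sets according to the color of the endpoint
  outside~$L$. Suppose that two edges $uv$ and~$u'v'$ of the same set cross,
  where $v,v'\in L$. Then $u\ne u'$, and by Lemma~\ref{lem:cross} one of $v$
  and~$v'$ is adjacent to both $u$ and~$u'$. This is impossible, because both
  edges are solitary.

  \ref{e:dense} Let $K_j$ be the $j$-core of~$B[Y]$, and let $k_j=|K_j|$. The
  vertices of $K_j\setminus K_{j+1}$ can be deleted from~$B[K_j]$ one by one
  so that each has at most $j$ neighbors when it is deleted. Thus, for every
  $b\ge1$,
  \begin{equation}\label{eq:core}
    |E(B[K_b])|\le\sum_{j\ge b}j\,(k_j-k_{j+1})=bk_b+\sum_{j>b}k_j .
  \end{equation}
  Let $M=\max_{j\ge1}j^2k_j$. The case $b=1$ of~\eqref{eq:core} gives
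  $2n\le\sum_{j\ge1}M/j^2<2M$, so $M>n$. Now choose $b$ with $b^2k_b=M$. Then
  $K=K_b$ satisfies~\ref{b:dense} for $X=V$, and $b\le|K|$.
  By~\eqref{eq:core}, $B[K]$ has at most $bk_b+M/b=2b|K|$ edges.
  Part~\ref{e:core} completes the proof.
\end{proof}

\section{A Random Co-Bipartite Graph}
\label{sec:random}

We now choose the non-edges of our graph. The choice has to work for all
placements at once. As in the plane~\cite{mpp}, we achieve this by counting
orientation patterns. Let $p=2^{-c_1-2}$.

\begin{lem}\label{lem:random}
  For all large~$n$, there is a set~$F$ of at least $pn^2/5$ mixed pairs with
  the following property. Take any non-empty $X\subseteq V$, any placement
  of~$X$, and any points $o_1,\dots,o_t$, not necessarily distinct, such that
  each $X\cup\{o_i\}$ is in general position. If $S_1,\dots,S_t\subseteq F$
  are pairwise disjoint and each $S_i$ is a bundle over~$X$, seen from~$o_i$,
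  then
  \begin{equation}\label{eq:budget}
    |S_1|+\dots+|S_t|\le25\,(|X|+t)\log n .
  \end{equation}
\end{lem}
\begin{proof}
  Put each mixed pair into~$F$ independently with probability~$p$. By
  Chebyshev's inequality, $|F|\ge pn^2/5$ with probability $1-o(1)$.

  Fix $x,t,m\ge1$. We count the sequences $(S_1,\dots,S_t)$ of pairwise
  disjoint bundles of total size~$m$ that arise from some $x$-element
  set~$X$, some placement, and some points~$o_i$. Bundles are non-empty, so
  we may assume $t\le n^2$.

  There are at most $n^x$ choices of~$X$. By Observation~\ref{obs:signs}, the
  crossings in all $t$ drawings are determined by the signs of at most $tn^3$
  polynomials of degree at most~$3$ in the $\ell=3(x+t)$ coordinates. Pad
  this list with constant polynomials to length $n^6\ge\ell$. By
  Fact~\ref{fact:warren}, there are at most
  $(12en^6)^\ell\le n^{21(x+t)}$ sign vectors. There are at most $2^m$
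  choices of the sizes~$|S_i|$. By Lemma~\ref{lem:count}, there are then at
  most $n^{2t}2^{c_1m}$ choices of the bundles. In total, we get at most
  $n^{23(x+t)}2^{(c_1+1)m}$ sequences.

  Each sequence consists of $m$ distinct pairs, so it lies in~$F$ with
  probability~$p^m$. Hence the probability that \eqref{eq:budget} ever fails
  is at most
  \[
    \sum_{x,t\ge1}\ \sum_{m>25(x+t)\log n}n^{23(x+t)}\,2^{-m}
    \le\sum_{x,t\ge1}2n^{-2(x+t)}=o(1).
  \]
  Thus some outcome has both properties.
\end{proof}

Fix such a set~$F$, and let $G$ be the graph on~$V$ whose non-edges are the
pairs in~$F$. Both sides are cliques of~$G$. Fix a regular representation
of~$G$ with obstacles $C_1,\dots,C_h$ and points $o_1,\dots,o_h$, where
$h=\oc{3}(G)$. Write $B_i=B(C_i)$. Then
\[
  F=B_1\cup\dots\cup B_h .
\]

\begin{lem}\label{lem:degenerate}
  Each $B_i$ is $d$-degenerate, where $d=\lfloor550\log n\rfloor$.
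\end{lem}
\begin{proof}
  We may assume that $B_i$ has an edge. Let $b$ be the largest integer for
  which the $b$-core~$K$ of~$B_i$ is non-empty. Then $B_i$ is $b$-degenerate,
  so $B_i[K]$ has at most $b|K|$ edges. By
  Lemma~\ref{lem:extract}\ref{e:core}, it contains a bundle over~$K$ with at
  least $b|K|/11$ pairs; note that \ref{b:dense} is trivial for $X=K$.
  Now~\eqref{eq:budget} with $t=1$ gives $b|K|/11\le50|K|\log n$.
\end{proof}

In particular, $h\ge|F|/(dn)=\Omega(n/\log n)$.

\section{The Linear Lower Bound}
\label{sec:lower}

We keep the notation of the previous section and assume that $n$ is large.
The right-hand side of~\eqref{eq:budget} leaves room for about $n\log n$
pairs in bundles, and different obstacles may block these same pairs. We
therefore set them aside, together with all pairs close to them.

Take an inclusion-maximal family of pairwise disjoint subsets of~$F$, each of
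which is a bundle over~$V$ seen from one of $o_1,\dots,o_h$. Let $t$ be its
size and $U$ its union. By Lemma~\ref{lem:count} and~\eqref{eq:budget},
\[
  50\,t\log n\le t\,n^{2/3}/11\le|U|\le25\,(n+t)\log n .
\]
Hence $t\le n$ and $|U|\le50\,n\log n$. Maximality and
Lemma~\ref{lem:extract}\ref{e:dense} give the following.

\begin{obs}\label{obs:sparse}
  If $Y\subseteq V$ and no edge of~$B_i[Y]$ belongs to~$U$, then $B_i[Y]$ has
  fewer than $2n$ edges.
\end{obs}

Let $\Delta=\lceil(\log n)^2\rceil$ and
$\rho=\lfloor(\log\log n)^2\rfloor$. Let $V_0$ be the set of vertices of
degree at most~$\Delta$ in~$U$. Call a pair in~$F$ \emph{far} if both its
vertices lie in~$V_0$ and no path of length at most~$\rho$ joins them
in~$U[V_0]$. At most $100\,n/\log n$ vertices lie outside~$V_0$. At most
$2n\Delta^\rho=n^{1+o(1)}$ pairs are joined by a path of length at
most~$\rho$ in~$U[V_0]$. So all but $o(n^2)$ pairs in~$F$ are far, and
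\begin{equation}\label{eq:far}
  \text{there are at least $pn^2/6$ far pairs.}
\end{equation}

\begin{lem}\label{lem:far}
  Each $B_i$ contains fewer than $35n$ far pairs.
\end{lem}
\begin{proof}
  Let $B=B_i[V_0]$, and let $f$ be the number of its far edges. Let $W$ be
  the subgraph of~$B$ formed by the edges in~$U$; its maximum degree is at
  most~$\Delta$. We delete vertices until no edge of~$W$ is left, while
  keeping many far edges. Step~2 is the recursive use of separators due to
  Lipton and Tarjan~\cite{lt}, and Step~3 is Awerbuch's ball
  growing~\cite{awerbuch}.

  \medskip\noindent\textbf{Step~1:} Bounding the degrees on one side.

  Let $D=2d^2$, and call a vertex \emph{heavy} if its degree in~$B$
  exceeds~$D$. By Lemma~\ref{lem:degenerate}, there are at most $2dn/D=n/d$
  heavy vertices, and they span at most $n$ edges. So for one of the two
  sides, at least $(f-n)/2$ far edges have a non-heavy endpoint on that side.
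  The sides play symmetric roles below, so assume that this side is~$V^-$.
  Let $Y_1$ be $V_0$ minus the heavy vertices in~$V^-$. Then $B[Y_1]$ has at
  least $(f-n)/2$ far edges, and every vertex in $Y_1\cap V^-$ has degree at
  most~$D$.

  \medskip\noindent\textbf{Step~2:} Cutting $W$ into small components.

  Let $Y\subseteq Y_1$, and consider the drawing of~$W[Y]$ from~$o_i$. By
  Lemma~\ref{lem:cross}, any two crossing edges are joined by an edge
  of~$B[Y]$. One edge of~$B[Y]$ joins at most $\Delta^2$ pairs of edges
  of~$W$ in this way. Thus $\mathrm{cr}(W[Y])\le d\Delta^2|Y|$. If $|Y|\ge2$,
  Fact~\ref{fact:pss} splits $Y$ into two parts of size at most $2|Y|/3$
  with at most $8\Delta\sqrt{d|Y|}$ edges of~$W$ between them.

  Let $s=d\,(44\Delta D)^2$. Starting with~$Y_1$, split every part with more
  than $s$ vertices in this way. When a part of size~$y$ is split, charge
  $8\Delta\sqrt{d/y}$ to each of its vertices. The split parts that contain a
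  given vertex have more than $s$ vertices each, and each is at most two
  thirds the size of the previous one. So the total charge of a vertex is at
  most
  \[
    8\Delta\sqrt{d/s}\,\sum_{j\ge0}(2/3)^{j/2}<44\Delta\sqrt{d/s}=1/D .
  \]
  Hence at most $n/D$ edges of~$W$ are cut. Delete the endpoint in~$V^-$ of
  each of them, and call the remaining set~$Y_2$. By Step~1, this destroys at
  most $n$ edges of~$B$. So the number~$f_2$ of far edges of~$B[Y_2]$
  satisfies
  \begin{equation}\label{eq:f2}
    f_2\ge(f-3n)/2 ,
  \end{equation}
  and every component of~$W[Y_2]$ has at most $s=(\log n)^{O(1)}$ vertices.

  \medskip\noindent\textbf{Step~3:} Forming clusters of small diameter.

  Give each vertex $v\in Y_2$ a weight~$w(v)$, namely the number of far edges
  of~$B[Y_2]$ at~$v$. The total weight is~$2f_2$. Repeat the following until
  no vertex of~$Y_2$ remains. Pick a remaining vertex~$z$ of maximum weight.
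  Let $Z_r$ be the ball of radius~$r$ around~$z$ in the subgraph of~$W$
  induced by the remaining vertices. Take the least $r\ge0$ with
  $w(Z_{r+1})\le\frac54w(Z_r)$. Declare $Z_r$ a \emph{cluster}, declare the
  vertices of $Z_{r+1}\setminus Z_r$ \emph{discarded}, and remove~$Z_{r+1}$.

  No edge of~$W$ joins two different clusters. The discarded vertices have at
  most a quarter of the total weight, that is, at most~$f_2/2$. So at least
  $f_2/2$ far edges have both endpoints in clusters.

  If $w(z)=0$, then $r=0$. Otherwise,
  $(5/4)^rw(z)\le w(Z_r)\le s\,w(z)$, so $r\le\log_{5/4}s$. Thus any two
  vertices of a cluster are joined by a path in $W\subseteq U[V_0]$ of length
  at most $2\log_{5/4}s=O(\log\log n)$. For large~$n$ this is at most~$\rho$.
  Hence no far edge has both endpoints in the same cluster.

  \medskip\noindent\textbf{Step~4:} Keeping one side of each cluster.

  Let every cluster choose one of $V^+$ and~$V^-$, independently and
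  uniformly at random, and keep only its vertices on that side. Let $Y$ be
  the set of kept vertices. An edge of~$W$ with both endpoints in clusters is
  a mixed pair within one cluster, so it does not survive. A far edge between
  two different clusters survives with probability~$1/4$. For some outcome,
  $B[Y]$ therefore has at least $f_2/8$ edges, and none of its edges is
  in~$U$. Observation~\ref{obs:sparse} gives $f_2<16n$, and~\eqref{eq:f2}
  gives $f<35n$.
\end{proof}

\begin{thm}\label{thm:lower}
  There is a constant $c>0$ such that, for all large~$n$, some co-bipartite
  $n$-vertex graph~$G$ has $\oc{3}(G)\ge cn$.
\end{thm}
\begin{proof}
  Take the graph~$G$ of Section~\ref{sec:random}. Every far pair belongs to
  some~$B_i$. By~\eqref{eq:far} and Lemma~\ref{lem:far}, we get
  $35nh\ge pn^2/6$. Hence $\oc{3}(G)=h\ge pn/210$.
\end{proof}

\section{A Matching Upper Bound}
\label{sec:upper}

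On the moment curve, one obstacle next to each vertex can block all its later
non-neighbors.

\begin{thm}\label{thm:upper}
  Every $n$-vertex graph has a representation in~$\R^3$ whose obstacles are
  at most $n-1$ pairwise disjoint convex polytopes.
\end{thm}
\begin{proof}
  Place the $i$-th vertex at $v_i=(i,i^2,i^3)$. These points are in general
  position. Let $0<\varepsilon<1$. For $j>i$, the
  segment~$\overline{v_iv_j}$ meets the plane with first coordinate
  $i+\varepsilon$ in the single point
  \[
    q_{ij}=v_i+\varepsilon\,(1,\ i+j,\ i^2+ij+j^2).
  \]
  For fixed~$i$, these points lie on a parabola, so none of them is in the
  convex hull of the others. Let $C_i$ be the convex hull of those~$q_{ij}$
  for which $j>i$ and $v_iv_j$ is a non-edge. We omit empty sets, among
  them~$C_n$.

  For $j>i$, the segment~$\overline{v_iv_j}$ meets~$C_i$ exactly if $v_iv_j$
  is a non-edge. For $j<i$, it does not reach the plane of~$C_i$. Every
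  segment that does not end in~$v_i$ has positive distance from~$v_i$, so it
  misses~$C_i$ if $\varepsilon$ is small enough. The sets~$C_i$ lie in
  distinct parallel planes that contain no vertex. Thus they are pairwise
  disjoint and represent the graph. If desired, they can be thickened
  slightly to become three-dimensional.
\end{proof}

Together, Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the maximum
of~$\oc{3}$ over all $n$-vertex graphs is~$\Theta(n)$. An edge-deletion
argument that Mukkamala, Pach, and P\'alv\"olgyi~\cite{mpp} used in the plane
now yields all intermediate values.

\begin{cor}\label{cor:exact}
  For every $h\ge1$, there is a graph~$G$ with $\oc{3}(G)=h$. The smallest
  such graph has $\Theta(h)$ vertices.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:upper}, such a graph has more than $h$ vertices. By
  Theorem~\ref{thm:lower}, there is a graph~$G'$ with $n=O(h)$ vertices and
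  $\oc{3}(G')\ge h$. Obtain $G'$ from the complete graph, which needs no
  obstacle, by deleting one edge at a time. In a regular representation, the
  midpoint of an edge lies on no other segment between vertices, so it can be
  added as an obstacle that blocks only this edge. By
  Lemma~\ref{lem:regular}, each deletion therefore raises $\oc{3}$ by at most
  one. Hence some intermediate graph has value exactly~$h$.
\end{proof}

\end{document}
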